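\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
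\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}

\numberwithin{equation}{section}

\title{The Hasse principle and everywhere good reduction over number fields with two real places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over the ring of integers of any number field with at least two real places there is a smooth proper algebraic space
which has points over all completions but no global point.
\end{abstract}

\maketitle

\section{Introduction}

Good reduction at every prime is a strong restriction on a variety over a given number field $K$.
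For $K=\Q$ it excludes abelian varieties, by the theorem of Fontaine \cite{Fontaine} and Abrashkin \cite{Abrashkin}, and Enriques surfaces,
by the theorem of Schr\"oer \cite{Schroer} (see \cite{BMP} and \cite{Chenevier} for recent work on surfaces and on hypersurfaces).
One may wonder whether it forces the existence of rational points. Poonen \cite{Poonen} asked whether a nonempty smooth proper scheme over $\Z$ must have a section,
and Buzzard answered with the quadric of the lattice $E_8$, which has no real points. This led Dalawat \cite{Dalawat} to ask, over $\Z$ and over other rings of integers,
whether a section must exist when there is no local obstruction. In other words, does the Hasse principle hold for varieties with everywhere good reduction?

Over some fields there is a well known source of counterexamples: one takes a nonzero element in the Tate--Shafarevich group of an abelian variety with everywhere
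good reduction. This does not help when the field is fixed in advance, since there may be no such abelian variety.
Our main result is a construction that works uniformly over a large class of fields, including all totally real fields other than $\Q$.

\bigskip

\noindent
{\bf Theorem A}. {\it Let $K$ be a number field with at least two real places. Then there is a smooth proper algebraic space $Y$ over $\OO_K$,
with geometrically connected fibers and geometrically unirational generic fiber, such that $Y(K_v)\neq\emptyset$ for every place $v$ of $K$, while $Y(K)=\emptyset$.
Moreover, $Y(K')=\emptyset$ for every extension $K'/K$ of odd degree.}

\medskip

Nothing is assumed about the class group of $K$, its units or its primes above $2$.
The theorem falls short of a full answer to the above question in two respects. First, good reduction is understood in the category of algebraic spaces, as is customary
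for K3 surfaces (see \cite{LM}). We use a small resolution which is defined only \'etale locally, and we do not claim that $Y$, or even $Y_K$, is a scheme.
Secondly, the method does not apply to $K=\Q$.

The absence of rational points on $Y$ is a case of the Brauer--Manin obstruction \cite{Manin}. An Azumaya algebra on a proper model has trivial invariants at the finite places
(see \cite{CTS} for a general study of the places of good reduction), so we need such an algebra whose invariant at a real place is not constant.
This is provided by the following result.

\bigskip

\noindent
{\bf Theorem B}. {\it Let $H$ be a quaternion algebra over a number field $K$, split at all finite places. Then there is a smooth proper algebraic space $X$ over $\OO_K$,
with geometrically connected fibers of dimension $5$, and a quaternion Azumaya algebra $\QQ$ on $X$, with the following properties.

\noindent
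(i) For every finite place $v$ one has $X(\OO_v)\neq\emptyset$.

\noindent
(ii) For every real place $v$ there is a point of $X(K_v)$ at which $\QQ$ is split.

\noindent
(iii) For every real place $v$ at which $H$ is ramified, there is also a point of $X(K_v)$ at which $\QQ$ is not split.}

\medskip

The algebra $\QQ$ arises by the mechanism of Artin and Mumford \cite{AM}, which Harari \cite{Harari} used to produce transcendental obstructions to the Hasse principle.
Namely, we consider two quaternion classes $\alpha_1$, $\alpha_2$ on a rational surface, and $\alpha_1$ becomes unramified on a variety that splits their sum.
Our $X$ is a model of the Severi--Brauer variety of $\alpha_1+\alpha_2+[H]$. The constant summand $[H]$ is invisible over the algebraic closure.
However, at a real place where $H$ is ramified, it moves the real points of $X$ to the regions where exactly one of $\alpha_1$, $\alpha_2$ is nontrivial.

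Most of the work goes into making $X$ smooth at all primes, including those above $2$. We begin with the Brauer--Severi scheme of an order (see \cite{Artin}, \cite{VdB}),
which has singularities of two kinds. Those of the first kind lie over three sections of the surface, and we remove them by explicit blow-ups.
Those of the second kind lie over a finite scheme $Z$ where two branches of the discriminant curve cross. Here we use Atiyah's small resolution \cite{Atiyah}
(for the Artin--Mumford threefolds over a field such resolutions are studied in \cite{IK}), which stays smooth when points of $Z$ collide modulo a prime.
It exists globally provided a certain double cover splits over $Z$, and we choose the discriminant so that this follows from a polynomial identity.
Theorem A is then deduced by a relative version of Buzzard's example: a bundle of isotropic Grassmannians removes the unwanted real points without affecting smoothness.

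Here is the plan of the paper. In Section \ref{orders-sec} we collect some facts on quaternion orders with a common quadratic subalgebra.
In Section \ref{surface-sec} we write down the particular order that we need, which is defined over $\Z$.
In Section \ref{resolution-sec} we resolve the singularities of its stack of representations (see Proposition \ref{resolution-prop}).
Sections \ref{B-sec} and \ref{A-sec} contain the proofs of Theorems B and A.

\subsection*{Conventions}
A quaternion Azumaya algebra is a sheaf of algebras which is \'etale locally isomorphic to $\Mat_2(\OO)$. We write $\tr$ for its reduced trace.
A quadratic form on a vector bundle is called nondegenerate if the associated bilinear form is a perfect pairing.
For a finite place $v$ of $K$ we denote by $\OO_v$ the ring of integers of the completion $K_v$.

\section{Quaternion orders}\label{orders-sec}

This section contains the local algebra. We fix a commutative ring $\La$ and elements $x,s\in\La$ such that
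$$\de:=x^2-4s^2$$
is not a zero divisor. This condition is preserved by \'etale extensions of $\La$.

\subsection{The orders and their representations}

Set $A=\La[u]/(u^2-xu+s^2)$. This algebra has the involution $\ov{u}=x-u$ and the norm $\Nm(a)=a\ov{a}$.
The element $\theta=u-\ov{u}$ satisfies $\ov{\theta}=-\theta$ and $\theta^2=\de$, and we have $a\equiv\ov{a}$ modulo $\theta$ for all $a\in A$.

Given $\ga,c\in\La$, we set
$$b=\ga^2+\de c$$
and consider the algebra $A[\de^{-1}]\oplus A[\de^{-1}]j$, where $ja=\ov{a}j$ and $j^2=b$, with the trace $\tr(a+a'j)=a+\ov{a}$.
The element $w=\theta^{-1}(j+\ga)$ satisfies
\begin{equation}\label{relations-eq}
wu=\ov{u}w+\ga, \qquad w^2=-c, \qquad \tr(w)=0, \qquad \tr(uw)=\ga.
\end{equation}
Hence
$$B(\ga,c):=A\oplus Aw$$
is a subalgebra on which the trace takes values in $\La$. It is free over $\La$ with the basis $1,u,w,uw$, and its defining relations are
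$u^2=xu-s^2$ and the first two relations in \eqref{relations-eq}. If $\La\to F$ is a homomorphism to a field of characteristic $\neq 2$ in which $\de b\neq 0$,
then $B(\ga,c)\ot F$ is the usual quaternion algebra $(\de,b)$.

By a {\it representation} of $B=B(\ga,c)$ over a $\La$-scheme $T$ we mean a quaternion Azumaya algebra $\EE$ on $T$ with a trace-preserving homomorphism
$\rho:B\ot\OO_T\to\EE$. Representations form the quotient stack
$$\RR(B)=[\Rep(B)/\PGL_2],$$
where $\Rep(B)$ is the scheme of representations with $\EE=\Mat_2(\OO_T)$. By the Cayley--Hamilton identity and its polarization, $\Rep(B)$ is the scheme of pairs
of $2\times 2$ matrices $U=\rho(u)$, $W=\rho(w)$ such that
\begin{equation}\label{Rep-eq}
\tr U=x, \qquad \det U=s^2, \qquad \tr W=0, \qquad \det W=c, \qquad \tr(UW)=\ga.
\end{equation}

\begin{lemma}\label{split-lem}
Assume that $\de$ is invertible and that we are given an idempotent $\eps\in A$ with $\eps+\ov{\eps}=1$. Then every representation of $B$ is \'etale locally of the form
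\begin{equation}\label{split-rep-eq}
\rho(\eps)=\begin{pmatrix}1&0\\0&0\end{pmatrix}, \qquad \rho(j)=\begin{pmatrix}0&p\\q&0\end{pmatrix}, \qquad pq=b,
\end{equation}
and $\RR(B)$ is the quotient of $\Spec \La[p,q]/(pq-b)$ by $\G_m$, acting on $(p,q)$ with weights $(1,-1)$.
\end{lemma}

\begin{proof}
In this case $A=\La\eps\oplus\La\ov{\eps}$ and $B=A\oplus Aj$. The idempotent $\rho(\eps)$ has trace $1$, so it has rank one and can be locally brought to the stated form.
Its stabilizer in $\PGL_2$ is the diagonal torus. The relation $j\eps=\ov{\eps}j$ says that $\rho(j)$ is antidiagonal, and $j^2=b$ says that $pq=b$.
Conversely, these formulas define a trace-preserving homomorphism.
\end{proof}

\subsection{Composition}\label{composition-sec}

Let $(\ga_1,c_1)$ and $(\ga_2,c_2)$ be two pairs as above, and set $b_i=\ga_i^2+\de c_i$. Their {\it composition} is the pair
\begin{equation}\label{composition-eq}
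\ga=\ga_1\ga_2, \qquad c=\ga_1^2c_2+c_1b_2.
\end{equation}
It is symmetric in the two pairs, and the corresponding element $b$ is $b_1b_2$. We write $B=B(\ga,c)$, $B_i=B(\ga_i,c_i)$, and denote by $j_i$, $w_i$ the elements $j$, $w$ of $B_i$.

\begin{lemma}\label{composition-lem}
Assume that $b_2$ is invertible.

\noindent
(i) \'Etale locally on $\Spec\La$ there is $e\in A$ such that $a=\ga_2+\theta e$ satisfies $\Nm(a)=b_2$.

\noindent
(ii) For each such $a$ there is a trace-preserving isomorphism $\phi_a:B\to B_1$, equal to the identity on $A$, such that
$$\phi_a(j)=aj_1, \qquad \phi_a(w)=aw_1-\ga_1e.$$

\noindent
(iii) For two choices $a$, $a'$, the automorphism $\phi_a^{-1}\phi_{a'}$ of $B$ is locally the conjugation by a unit of $A$.

\noindent
(iv) $B_2$ is a quaternion Azumaya algebra.
\end{lemma}

\begin{proof}
(i) For $e=e_0+e_1u$ we have $\Nm(a)=\ga_2^2+\de(\ga_2e_1-\Nm(e))$, so we need to solve
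\begin{equation}\label{conic-eq}
\ga_2e_1-e_0^2-xe_0e_1-s^2e_1^2=c_2.
\end{equation}
Now
$$a=(\ga_2-xe_0-2s^2e_1)+(2e_0+xe_1)u,$$
and up to sign the two coefficients are the partial derivatives of the left-hand side of \eqref{conic-eq}. They cannot both vanish at a solution, since $\Nm(a)=b_2$ is invertible.
So \eqref{conic-eq} defines a smooth $\La$-scheme. Its fibers are nonempty, hence it has sections \'etale locally.

\noindent
(ii) The element $a$ is a unit and $(aj_1)^2=b$, so $j\mapsto aj_1$ defines a trace-preserving isomorphism after inverting $\de$. It sends $w$ to
$$\theta^{-1}\bigl(a(\theta w_1-\ga_1)+\ga_1\ga_2\bigr)=aw_1-\ga_1e,$$
and therefore maps $A\oplus Aw$ onto $A\oplus Aw_1$.

\noindent
(iii) This automorphism fixes $A$ and sends $j$ to $\la j$, where $\la=a'/a$ has norm $1$ and is congruent to $1$ modulo $\theta$.
So we need a unit $\mu\in A$ with $\mu=\la\ov{\mu}$. The elements
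$$\mu_1=\theta^{-1}(1-\la), \qquad \mu_2=\theta^{-1}(u-\la\ov{u})$$
belong to $A$ and satisfy this equation. They generate the unit ideal, since $\mu_2-\ov{u}\mu_1=1$. If $\La$ is local then $A$ has at most two maximal ideals,
so one of $\mu_1$, $\mu_2$, $\mu_1+\mu_2$ is a unit.

\noindent
(iv) Applying (i) and (ii) with $(\ga_1,c_1)=(1,0)$, we see that $B_2$ is \'etale locally isomorphic to $B(1,0)$. The latter is identified with $\Mat_2(\La)$ by
$$u\mapsto\begin{pmatrix}0&-s^2\\1&x\end{pmatrix}, \qquad w\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
Indeed, these matrices satisfy \eqref{Rep-eq}, and the images of $1,u,w,uw$ form a basis.
\end{proof}

\section{An order on a Hirzebruch surface over the integers}\label{surface-sec}

We now choose the global data and check the properties of the discriminant curve that will be used later.

\subsection{Definition}

Let $S$ be the Hirzebruch surface over $\Z$ obtained as the quotient of $(\A^2\setminus 0)\times(\A^2\setminus 0)$, with coordinates $(x,s;y,z)$, by $\G_m^2$, where
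$$\deg x=\deg s=(1,0), \qquad \deg y=(2,1), \qquad \deg z=(0,1).$$
We use the homogeneous polynomials
$$\de=x^2-4s^2, \qquad t=\de\cdot(x-2s), \qquad g=s^2\de y+(s^6+t^2)z,$$
and the two pairs
\begin{align*}
&\ga_1=s^3z, && c_1=z\bigl(s^2y+\de(x-2s)^2z\bigr),\\
&\ga_2=y, && c_2=-s(x-2s)z^2.
\end{align*}
The corresponding elements $b_i=\ga_i^2+\de c_i$ are
\begin{equation}\label{bi-eq}
b_1=zg, \qquad b_2=y^2-stz^2.
\end{equation}
Let $(\ga,c)$ be the composition \eqref{composition-eq} of these pairs, and let $b=b_1b_2$.

The relations defining $B(\ga,c)$ are homogeneous if we set $\deg u=(1,0)$ and $\deg w=\deg\ga-(1,0)$, and similarly for $B(\ga_i,c_i)$.
Thus the algebras of Sec.\ \ref{composition-sec} descend to sheaves of algebras $\cA$, $\BB_1$, $\BB_2$ and $\BB$ on $S$.
On a chart such as $s=z=1$ they are given by the same formulas. We denote by $\pi:S'\to S$ the double cover defined by $\cA$, and we set
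$$R=(\de=0), \qquad D_i=(b_i=0), \qquad D=D_1\cup D_2.$$
The map $\pi$ is \'etale over $S\setminus R$. By Lemma \ref{composition-lem}(iv), the algebra $\BB_i$ is Azumaya over $S\setminus D_i$, and $\BB$ is Azumaya over $S\setminus D$.

\subsection{The discriminant curve}

Set $g'=zb_2$, so that $b=gg'$, and let $Z$ be the locus $g=g'=0$ in $S\setminus R$, with its reduced structure.

\begin{lemma}\label{discriminant-lem}
(i) One has $s\neq 0$ on $R$. As sets, $R\cap D_1=R\cap(z=0)$ and $R\cap D_2=R\cap (y=0)$. In particular, $R\cap D_1\cap D_2=\emptyset$.

\noindent
(ii) The divisors $(g=0)$ and $(g'=0)$ in $S\setminus R$ are smooth over $\Z$.

\noindent
(iii) $Z$ is closed in $S$, is finite over $\Z$, and contains the set $D_1\cap D_2$.

\noindent
(iv) The double cover $\pi$ has a section over $Z$.
\end{lemma}

\begin{proof}
(i) If $\de=s=0$ then $x=0$, which is excluded. The rest follows from $b_i\equiv\ga_i^2$ modulo $\de$.

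\noindent
(ii) The forms $s^2\de$ and $s^6+t^2$ have no common zero on $\P^1_\Z$: the second one equals $x^6$ when $s=0$, and equals $s^6$ when $\de=0$.
So $(g=0)$ is a section of the ruling $S\to\P^1_\Z$. The divisor $(g'=0)$ is the disjoint union of the section $(z=0)$ and of $D_2$. On the latter we can set $z=1$, and its equation becomes
$$y^2=s(x-2s)^2(x+2s).$$
In characteristic $\neq 2$ the only zero of the right-hand side outside $\de=0$ is the simple zero $s=0$. In characteristic $2$ we can set $x=1$ on $S\setminus R$, and the equation becomes
$y^2=s$. In both cases the Jacobian criterion applies.

\noindent
(iii) The locus $g=z=0$ is the disjoint union of $(z=\de=0)$, which lies in $R$, and of $Z_\infty=(z=s=0)$, which misses $R$.
The locus $Z_0=(g=b_2=0)$ coincides with $D_1\cap D_2$, so it misses $R$ by (i). Thus $Z=Z_\infty\sqcup Z_0$ is closed in $S$.
For $s=0$ we have $g=x^6z$ and $b_2=y^2$, so $Z_0$ is contained in the affine chart $s=z=1$. Being proper and affine, it is finite over $\Z$.

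\noindent
(iv) We have to find a root of $u^2-xu+s^2$. On $Z_\infty$ we take $u=0$. On $Z_0$, where $s=z=1$, we have $\de y=-(1+t^2)$ and $y^2=t$.
Using the identity $\de^2=(x+2)t$, we get
$$(1+t^2)^2=\de^2t=(x+2)t^2.$$
This says that $t^4-xt^2+1=0$, so we can take $u=t^2$.
\end{proof}

Near $R\cap D$ our orders take a simple form. The chart $s=z=1$ has coordinates $(x,y)$ and contains $R\cap D_2$. On it we have
\begin{equation}\label{chart2-eq}
(\ga_2,c_2)=(y,\,2-x).
\end{equation}
Next, for $s=1$ we can replace $y$ by the fiber coordinate $y'=y+\de(x-2)^2z$. The chart $s=y'=1$ has coordinates $(x,z)$ and contains $R\cap D_1$. On it we have
\begin{equation}\label{chart1-eq}
(\ga_1,c_1)=(z,z).
\end{equation}

\section{Resolution of the stack of representations}\label{resolution-sec}

The schemes $\Rep(B)$ over the charts of $S$ glue into a scheme $\Rep(\BB)$ with a $\PGL_2$-action. Our goal in this section is to modify the stack
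$$\RR=[\Rep(\BB)/\PGL_2]$$
so that it becomes smooth over $\Z$. We first treat the two local models \eqref{chart2-eq} and \eqref{chart1-eq}.

\subsection{Two local models}

We will use the following observation. Let $F_2\neq 0$ and $F_3$ be forms of degrees $2$ and $3$ in $\xi_1,\ldots,\xi_n$ over $\Z$, and let us blow up the hypersurface $F_2+F_3=0$
along the zero section. In the chart $\xi_i=\xi_1\eta_i$, $i\ge 2$, the blow-up has the equation
$$F_2(1,\eta)+\xi_1F_3(1,\eta)=0,$$
and similarly in the other charts. By the Jacobian criterion and Euler's identity, it is smooth over $\Z$ at a point of the exceptional divisor unless this point, viewed in $\P^{n-1}_\Z$, satisfies
\begin{equation}\label{blowup-eq}
F_2=\partial_1F_2=\ldots=\partial_nF_2=F_3=0.
\end{equation}

\begin{lemma}\label{model2-lem}
Let $\La=\Z[x,y]$, $s=1$ and $B=B(y,2-x)$. Then the blow-up of $\Rep(B)$ along the $\Z$-point $(U,W)=(1,0)$ is smooth over $\Z$.
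\end{lemma}

\begin{proof}
Equations \eqref{Rep-eq} express $x$ and $y$ in terms of $U$ and $W$, and leave the conditions $\det U=1$, $\tr W=0$ and $\det W=2-\tr U$. By the last two of them we can write
$$W=\begin{pmatrix}k&k_1\\k_2&-k\end{pmatrix}, \qquad U=\begin{pmatrix}1+m&m_1\\m_2&1-m+k^2+k_1k_2\end{pmatrix}.$$
Then $\det U=1$ identifies $\Rep(B)$ with the hypersurface
$$(1+m)(k^2+k_1k_2)-m^2-m_1m_2=0$$
in $\A^6_\Z$, and the center of the blow-up with the zero section.

At a non-smooth geometric point we have $m_1=m_2=0$, so the equation gives $1+m\neq 0$. The remaining partial derivatives give
$k_1=k_2=0$, $2k=0$ and $k^2=2m$. In any characteristic this implies that $k=0$, and then the equation gives $m=0$.
So the hypersurface is smooth outside the zero section.

Now we apply \eqref{blowup-eq} with $F_2=k^2+k_1k_2-m^2-m_1m_2$ and $F_3=m(k^2+k_1k_2)$. The quadric $F_2=0$ is smooth in characteristic $\neq 2$.
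In characteristic $2$ its only singular point is given by $k=m$, $k_i=m_i=0$, and $F_3$ does not vanish there.
\end{proof}

\begin{lemma}\label{model1-lem}
Let $\La=\Z[x,z]$, $s=1$ and $B=B(z,z)$. Let $\Si_\pm\sub\Rep(B)$ be the $\Z$-points $(U,W)=(\pm1,0)$.
Then the scheme obtained by blowing up $\Si_+$, and after that the strict transform of $\Si_-$, is smooth over $\Z$.
\end{lemma}

\begin{proof}
After eliminating $x$ and $z$, equations \eqref{Rep-eq} become $\det U=1$, $\tr W=0$ and $\det W=\tr(UW)$.
For traceless $W$ one has $\det(U+W)=\det U+\det W-\tr(UW)$. So setting $U'=U+W$, we get
$$\Rep(B)=\{(U,U')\in\SL_2\times\SL_2 \ |\ \tr U=\tr U'\}.$$
In every characteristic the map $\tr:\SL_2\to\A^1$ is smooth at non-scalar matrices, because only scalar matrices are orthogonal to all traceless ones under the trace pairing.
Hence $\Rep(B)$ is smooth outside $\Si_+\cup\Si_-$.

Write the upper left entries of $U$ and $U'$ as $1+m$ and $1+m-r$, and restrict to the open set where both are invertible. It contains $\Si_+$ and $\Si_-$.
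There we can eliminate the lower right entries using the determinants. Multiplying the equation $\tr U=\tr U'$ by $(1+m)(1+m-r)$, we bring it to the form
$$\xi_1\xi_2+\xi_3\xi_4+2rm-r^2+rm(m-r)=0,$$
where the coordinates $\xi_i$ are unit multiples of the four off-diagonal entries. Here $\Si_+$ is the zero section, while $\Si_-$ is given by $m=-2$, $r=\xi_i=0$.

The quadric $\xi_1\xi_2+\xi_3\xi_4+2rm-r^2=0$ has only one non-smooth point, namely $r=\xi_i=0$ in characteristic $2$.
So it suffices to study the blow-up of $\Si_+$ in the chart $r=mr'$, $\xi_i=m\xi'_i$. In terms of $m'=m+2$ its equation is
$$\xi'_1\xi'_2+\xi'_3\xi'_4+m'r'+(r')^2-m'(r')^2=0.$$
The strict transform of $\Si_-$ is the zero section for the coordinates $(m',r',\xi'_i)$, and it passes through the above point in characteristic $2$.
Thus the first blow-up is smooth outside this section. The quadratic part of the last equation is nondegenerate over $\Z$, so \eqref{blowup-eq} has no solutions
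and the second blow-up is smooth.
\end{proof}

\subsection{Global resolution}

\begin{prop}\label{resolution-prop}
There is a proper morphism $\wt{\RR}\to\RR$, representable by algebraic spaces, such that $\wt{\RR}$ is smooth over $\Z$.
Over $S\setminus D$ both maps $\wt{\RR}\to\RR\to S$ are isomorphisms, and over $S\setminus R$ their composition is flat.
\end{prop}

\begin{proof}
Any homomorphism of quaternion Azumaya algebras is an isomorphism, so $\RR\to S$ is an isomorphism over $S\setminus D$.
By Lemmas \ref{split-lem} and \ref{discriminant-lem}(ii), over $S\setminus(R\cup Z)$ the stack $\RR$ has an atlas given locally by $pq=b$, where the divisor $(b=0)$ is smooth over $\Z$.
So it is smooth over $\Z$ and flat over $S$ there. It remains to modify $\RR$ over the disjoint closed sets $R\cap D$ and $Z$.

\medskip

\noindent
{\bf Step 1}. Consider the following $\Z$-points of $R\cap D$, all with $s=1$:
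$$P_0:\ (x,y,z)=(2,0,1), \qquad P_\pm:\ (x,y,z)=(\pm2,1,0).$$
Formula \eqref{composition-eq} shows that $\ga=c=0$ at each of them. So $(U,W)=(1,0)$ over $P_0$, and $(U,W)=(\pm1,0)$ over $P_\pm$, define $\PGL_2$-invariant $\Z$-points
$\Si_0$ and $\Si_\pm$ of $\Rep(\BB)$. We blow up $\Si_0$ and $\Si_+$, and then the strict transform of $\Si_-$.

Near a point of $R\cap D_1$ the element $b_2$ is invertible, so \'etale locally we have an isomorphism $\phi_a:\BB\to\BB_1$ of Lemma \ref{composition-lem}.
It fixes $u$, and over $P_\pm$, where $\ga_1=0$, it sends $w$ to $aw_1$ with $a$ a unit. Hence, in the chart \eqref{chart1-eq}, it identifies our centers with those of Lemma \ref{model1-lem}.
In the same way, near a point of $R\cap D_2$ we identify $\BB$ with $\BB_2$, and using \eqref{chart2-eq} we identify $\Si_0$ with the center in Lemma \ref{model2-lem}.
Blow-ups and strict transforms commute with \'etale base change, so the resulting stack is smooth over $\Z$ at all points lying over $R$.

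\medskip

\noindent
{\bf Step 2}. By Lemma \ref{discriminant-lem}(iv), the scheme $\pi^{-1}(Z)$ is a disjoint union of two copies of $Z$. Let $S^\sharp\sub S'$ be the complement to one of these copies and to $\pi^{-1}(R)$.
Then $S^\sharp\to S$ is \'etale and is an isomorphism over $Z$.

The pull-back of $\cA$ to $S^\sharp$ has a tautological idempotent $\eps$ with $\eps+\ov{\eps}=1$. So by Lemma \ref{split-lem}, the stack $\RR\times_SS^\sharp$ is locally the quotient of
$pq=gg'$ by $\G_m$. The ideal $(p)$ is globally defined, since it is the ideal of the vanishing locus of $\rho(\eps j)$. Let $\RR^\sharp$ be the blow-up of the ideal $(p,g)$.
Its two charts, with $\la=p/g$ and $\mu=g/p$, are the hypersurfaces
$$\la q=g' \qquad\text{and}\qquad p\mu=g$$
in an affine plane over an open subset of $S^\sharp$. They are flat over $S^\sharp$, and they are smooth over $\Z$ by Lemma \ref{discriminant-lem}(ii).
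Note that this does not require $(g=0)$ and $(g'=0)$ to be transversal.

The ideal $(p,g)$ is invertible wherever $g$ or $g'$ is a unit. So $\RR^\sharp\to\RR\times_SS^\sharp$ is an isomorphism away from the preimage of $Z$.
Now $S^\sharp$ and $S\setminus Z$ form an \'etale covering of $S$, and $S^\sharp\times_SS^\sharp$ is the disjoint union of the diagonal and of a scheme over $S\setminus Z$.
Hence $\RR^\sharp$ and the modification of Step 1 over $S\setminus Z$ form a descent datum. \'Etale descent is effective for algebraic spaces, so we get a representable morphism
$\wt{\RR}\to\RR$. All the required properties are \'etale local on $S$ and have been checked.
\end{proof}

\section{Proof of Theorem B}\label{B-sec}

From now on $S$, $\RR$ and $\wt{\RR}$ denote the base changes to $\OO_K$. We fix a maximal order $\HH\sub H$.
Since $H$ is split at all finite places, $\HH$ is a quaternion Azumaya algebra over $\OO_K$.

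\subsection{The twisted Brauer--Severi scheme}

Let $T$ be an $S$-scheme, and let $N$ be a quotient of the left module $(\BB\ot\HH)_T$ over itself which is locally free of rank $4$ over $\OO_T$.
By Morita theory, $\EE=\End_\HH(N)$ is a quaternion Azumaya algebra on $T$, and the action of $\BB$ gives a homomorphism $\rho:\BB_T\to\EE$.
Let $X_0$ be the functor of all such quotients for which $\rho$ preserves traces. It is represented by a closed subscheme of the Grassmannian of rank $4$ quotients of $\BB\ot\HH$,
so it is projective over $\OO_K$. The pair $(\EE,\rho)$ defines a morphism $X_0\to\RR$.

\begin{lemma}\label{SB-lem}
The morphism $X_0\to\RR$ is smooth. Over $S\setminus D$ the scheme $X_0$ is the Severi--Brauer scheme of $\BB\ot\HH$, of relative dimension $3$.
\end{lemma}

\begin{proof}
For the first assertion we can pass to an \'etale covering of $\Spec\OO_K$ and assume that $\HH$ is a matrix algebra.
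By Morita equivalence, $N$ then corresponds to a quotient $\BB_T^{\oplus2}\to M$, with $M$ locally free of rank $2$, and $\EE=\End(M)$.
So the $\GL_2$-torsor over $X_0$ of bases of $M$ is the open subscheme of $\Rep(\BB)\times\A^2\times\A^2$ where the two vectors generate the representation.
This scheme is smooth over $\RR$, and it is a smooth covering of $X_0$.

Over $S\setminus D$ the map $\rho$ is an isomorphism of Azumaya algebras. So the trace condition is automatic, and we get the usual definition of the Severi--Brauer scheme.
\end{proof}

By Proposition \ref{resolution-prop} and Lemma \ref{SB-lem}, the fibered product $X_0\times_\RR\wt{\RR}$ is a smooth proper algebraic space over $\OO_K$.
It contains the Severi--Brauer scheme $X^\circ$ over $S\setminus D$ as an open subspace. We define $X$ to be the connected component containing $X^\circ$.
Then $X$ is regular and $X^\circ$ is dense in $X$. The generic fiber of $X^\circ$ is geometrically integral of dimension $5$. Since $X$ is smooth and proper,
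all its fibers are geometrically connected of dimension $5$.

\subsection{The Azumaya algebra}

We keep the same notation for sheaves on $S$ and their pull-backs to $X$.

\begin{prop}\label{Azumaya-prop}
The algebra $\BB_1|_{X^\circ}$ extends to a quaternion Azumaya algebra $\QQ$ on $X$.
\end{prop}

\begin{proof}
The universal representation $\rho:\BB\to\EE$ is an isomorphism over the dense open subspace $X^\circ$, so we can view $\EE$ as a subalgebra of $\BB[b^{-1}]$ containing $\BB$.
We will define $\QQ$ as a subalgebra of $\BB_1[b^{-1}]$. By Lemma \ref{discriminant-lem}(i), the space $X$ is covered by the open subspaces
$$X_1=(b_1\neq0), \qquad X_2=(b_2\neq0), \qquad X_3=(\de\neq0).$$

On $X_1$ we set $\QQ=\BB_1$.

On $X_2$ we choose \'etale locally an isomorphism $\phi_a:\BB\to\BB_1$ as in Lemma \ref{composition-lem}, and set $\QQ=\phi_a(\EE)$.
By part (iii) of that lemma, a different choice of $a$ changes $\phi_a$ locally by the conjugation by a unit of $\cA$. Since $\cA\sub\EE$, such a conjugation preserves $\EE$, so $\QQ$ is well defined.
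On $X_1\cap X_2$ we have $\EE=\BB$, so the two definitions agree.

On $X_3$ we choose \'etale locally an idempotent $\eps\in\cA$ with $\eps+\ov{\eps}=1$, and write $\rho$ in the form \eqref{split-rep-eq}. Then
$$\EE=\OO\eps\oplus\OO\ov{\eps}\oplus\OO\, p^{-1}\eps j\oplus\OO\, q^{-1}\ov{\eps}j, \qquad pq=b_1b_2.$$
The map $X_3\to S$ is flat, and $D_1\cap D_2$ has codimension $\ge 2$ in $S$ by Lemma \ref{discriminant-lem}(iii). Hence the divisors of $b_1$ and $b_2$ on $X_3$ have no common components.
Since $X$ is regular, we can locally write
$$p=p_1p_2, \qquad q=q_1q_2, \qquad \text{where } \ p_1q_1=b_1, \ \ p_2q_2=b_2,$$
and the factors are unique up to units. We set
$$\QQ=\OO\eps\oplus\OO\ov{\eps}\oplus\OO\, p_1^{-1}\eps j_1\oplus\OO\, q_1^{-1}\ov{\eps}j_1.$$
Since $j_1^2=p_1q_1$, these four generators multiply as matrix units, so $\QQ\simeq\Mat_2(\OO)$. The ideals $(p)$ and $(q)$ depend only on $\eps$, and they are exchanged when $\eps$ is replaced by $\ov{\eps}$.
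So $\QQ$ is well defined on $X_3$.

Finally, on $X_1\cap X_3$ the elements $p_1,q_1$ are units, so the last formula gives $\BB_1$. On $X_2\cap X_3$ the elements $p_2,q_2$ are units, and $\phi_a(j)=aj_1$ with $a$ a unit of $\cA$,
so it gives $\phi_a(\EE)$.
\end{proof}

\subsection{Local points}

It remains to check properties (i)--(iii) of Theorem B. All the points that we need lie in $X^\circ$.

At the $\Z$-point $(x,s;y,z)=(1,0;1,1)$ we have $b_1=b_2=1$, so this is a point of $S\setminus D$. For a finite place $v$ every Azumaya algebra over $\OO_v$ is a matrix algebra,
so the fiber of $X^\circ$ over this point becomes $\P^3$ over $\OO_v$. This proves (i).

Now let $v$ be a real place, and let $P$ be a point of $S\setminus(D\cup R)$ over $K_v$. The fiber of $X^\circ$ over $P$ has a $K_v$-point if and only if the quaternion algebra
$(\de,b_1b_2)$ at $P$ is isomorphic to $H\ot K_v$. At any such point the fiber of $\QQ$ is $(\de,b_1)$.
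We take $x=s=z=1$. Then $\de=-3$ and $t=3$, so by \eqref{bi-eq},
$$b_1=10-3y, \qquad b_2=y^2-3.$$
Three values of $y$ give the following algebras over the real numbers.
$$\begin{array}{c|c|c|c|c}
y&b_1&b_2&(\de,b_1b_2)&(\de,b_1)\\ \hline
2&4&1&\text{split}&\text{split}\\
0&10&-3&\text{not split}&\text{split}\\
4&-2&13&\text{not split}&\text{not split}
\end{array}$$
If $H$ is split at $v$ then the first row gives (ii). If $H$ is ramified at $v$ then the second row gives (ii) and the third row gives (iii). This completes the proof of Theorem B. \qed

\section{Proof of Theorem A}\label{A-sec}

Let $v_1\neq v_2$ be real places of $K$. By class field theory, there is a quaternion algebra $H$ over $K$ ramified exactly at $v_1$ and $v_2$.
Let $(X,\QQ)$ be the pair constructed from $H$ in Section \ref{B-sec}. We are going to build a smooth fibration over $X$ which keeps only the points where $\QQ$ is not split at the place $v_1$,
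and only the points where $\QQ$ is split at the other real places.

\subsection{A bundle of isotropic Grassmannians}

\begin{lemma}\label{lattice-lem}
There is a projective $\OO_K$-module $L$ of rank $8$ with a nondegenerate quadratic form, whose signature is $-8$ at $v_1$ and $0$ at all other real places.
\end{lemma}

\begin{proof}
Choose $d\in K^*$ which is positive at $v_1$ and negative at the other real places. The form $-\langle1,1,1,1\rangle\ot\langle1,d\rangle$ over $K$ has the required signatures.
Over each non-archimedean completion it is isotropic, since its rank is greater than $4$. Being similar to a Pfister form, it is therefore hyperbolic.
So for every finite $v$ it contains an $\OO_v$-lattice on which the form is integral and nondegenerate, and for almost all $v$ we can take $\OO_v^8$.
These local lattices are the completions of an $\OO_K$-lattice $L$ (see \cite[81:14]{OMeara}).
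\end{proof}

The reduced norm is a nondegenerate quadratic form on $\QQ$. Consider the orthogonal sum
$$\VV=\QQ\perp\QQ\perp(L\ot_{\OO_K}\OO_X),$$
which is a nondegenerate quadratic bundle of rank $16$ on $X$. We define $Y\to X$ as the space of rank $7$ subbundles of $\VV$ on which the quadratic form vanishes.
\'Etale locally $\VV$ is hyperbolic, so $Y\to X$ is \'etale locally a product with the split isotropic Grassmannian over $\Z$. The latter is smooth and projective, with geometrically connected rational fibers.
Thus $Y$ is a smooth proper algebraic space over $\OO_K$ with geometrically connected fibers.

Let $F$ be the function field of $S'$ over $\ov{K}$. It equals $\ov{K}(u,y)$, and it splits $\BB$, $\BB_1$ and $H$. So the generic fiber of $X\to S$ becomes $\P^3$ over $F$,
and $\VV$ becomes hyperbolic over its function field. Hence $Y\times_S\Spec F$ is rational over $F$, which shows that $Y_{\ov{K}}$ is unirational.

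\begin{lemma}\label{real-lem}
Let $v$ be a real place and let $\xi\in X(K_v)$. For $v=v_1$ the point $\xi$ lifts to $Y(K_v)$ if and only if $\QQ_\xi$ is not split.
For $v\neq v_1$ it lifts if and only if $\QQ_\xi$ is split.
\end{lemma}

\begin{proof}
The reduced norm has signature $0$ on real $2\times 2$ matrices, and signature $4$ on Hamilton's quaternions. So the signature of $\VV_\xi$ is one of $0$, $8$, $-8$,
and it is $0$ exactly in the stated cases. It remains to note that a real form of rank $16$ has a $7$-dimensional isotropic subspace if and only if its signature is at most $2$ in absolute value.
\end{proof}

\subsection{Local and global points}

First, we check that $Y$ has points everywhere locally. For complex places this is clear. For real places it follows from Lemma \ref{real-lem}, using Theorem B(iii) for $v=v_1$ and Theorem B(ii) for $v\neq v_1$.
For a finite place $v$ we choose $\xi\in X(\OO_v)$ by Theorem B(i). The fiber $Y_\xi$ is a smooth projective $\OO_v$-scheme. It has a point over the residue field, because
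an anisotropic quadratic form over a finite field has rank at most $2$, so that a nondegenerate form of rank $16$ has Witt index at least $7$. By Hensel's lemma, this point lifts to $\OO_v$.

Now suppose that $Y$ has a point over an extension $K'/K$ of odd degree, and let $\xi\in X(K')$ be its image. We compute the local invariants of the quaternion algebra $\QQ_\xi$ over $K'$.

Let $v'$ be a finite place of $K'$. By the valuative criterion for proper algebraic spaces \cite[Tag 0A40]{Stacks}, the induced $K'_{v'}$-point of $X$ extends to an $\OO_{v'}$-point.
Since $\QQ$ is an Azumaya algebra on all of $X$ and $\Br(\OO_{v'})=0$, the algebra $\QQ_\xi$ is split at $v'$.
By Lemma \ref{real-lem}, it is ramified at a real place of $K'$ if and only if this place lies over $v_1$. The number of such places is congruent to $[K':K]$ modulo $2$.
Thus $\QQ_\xi$ is ramified at an odd number of places, which contradicts the reciprocity law. This completes the proof of Theorem A. \qed

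\begin{remark}
The second real place was used only to find $H$, i.e., a nonzero element of $\Br(\OO_K)$. The Hasse principle also fails for a smooth proper algebraic space over $\OO_K$
when $K$ has one real place and class number greater than $1$. Indeed, in this case the Hilbert class field $K_1$ has at least two real places, so Theorem A gives a space $Y$ over $\OO_{K_1}$.
Its Weil restriction along the finite \'etale map $\Spec\OO_{K_1}\to\Spec\OO_K$ is smooth and proper with geometrically connected fibers, has points over all completions of $K$, and has no $K$-points.
Neither argument is available for $K=\Q$.
\end{remark}

\end{document}
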